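\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\numberwithin{equation}{section}

\newcommand{\updot}{\textstyle\cdot}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A homotopy for exponential sums on ${\bf A}^n$]{A contracting
homotopy for exponential sums on ${\bf A}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Adolphson and Sperber on the
vanishing and the dimension of the $p$-adic cohomology of exponential
sums on ${\bf A}^n$, for their full range of parameters.  A homotopy
for the Koszul complex in characteristic $p$ is lifted entry by entry
to Dwork's complex, and both assertions follow by summing a geometric
series.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field ${\bf F}_q$ of characteristic $p$, a nontrivial
character $\Psi$ of its additive group, and a polynomial $f\in{\bf
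F}_q[x]={\bf F}_q[x_1,\ldots,x_n]$ of degree $\delta\geq 1$.  The
exponential sums of $f$ over the extensions of ${\bf F}_q$ are encoded
in the series
\[ L({\bf A}^n,f;t)=\exp\biggl(\sum_{i=1}^{\infty}\frac{t^i}{i}
\sum_{x\in({\bf F}_{q^i})^n}\Psi({\rm Trace}_{{\bf F}_{q^i}/{\bf F}_q}
f(x))\biggr). \]
When $\delta$ is prime to $p$ and the leading form of $f$ cuts out a
smooth projective hypersurface, Deligne \cite[Th\'eor\`eme 8.4]{DE}
showed, among other things, that $L({\bf A}^n,f;t)^{(-1)^{n+1}}$ is a
polynomial of degree $(\delta-1)^n$.  Garc\'{\i}a L\'opez \cite{GA}
treated certain singular leading forms.  Adolphson and Sperber
\cite{AS3} then found a general algebraic condition under which
Dwork's $p$-adic cohomology of these sums can be computed.  This note
gives a simpler proof of their theorem.

The condition concerns the Koszul complex of the partial derivatives
of $f$.  Let $V^k$ be the space of polynomial differential $k$-forms
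over ${\bf F}_q$ (zero unless $0\leq k\leq n$), and let
$\phi:V^k\rightarrow V^{k+1}$ be exterior multiplication by $df$.  Put
\[ M_f=\dim_{{\bf F}_q}V^n/\phi(V^{n-1})=\dim_{{\bf F}_q}{\bf
F}_q[x]/(\partial f/\partial x_1,\ldots,\partial f/\partial x_n). \]
If the critical points of $f$ are isolated, this number is finite and
is the sum of their Milnor numbers.  The space $V^k$ has a basis of
{\it monomials\/}
\[ \mu=x_1^{u_1}\cdots x_n^{u_n}\,dx_{i_1}\wedge\cdots\wedge dx_{i_k}
\qquad (i_1<\cdots<i_k), \]
to which we assign the degrees
\[ \deg\mu=u_1+\cdots+u_n+(n-k)(\delta-1). \]
Let $F_rV^k$ be spanned by the monomials of degree at most $r$.  The
map $\phi$ preserves this filtration, and for $e\geq 1$ the $e$-th
page of the resulting spectral sequence is
\begin{equation}\label{page}
E_e^{r,m-r}=\frac{\{\omega\in F_rV^m\mid\phi\omega\in F_{r-e}V^{m+1}\}
+F_{r-1}V^m}{\bigl(F_rV^m\cap\phi(F_{r+e-1}V^{m-1})\bigr)+F_{r-1}V^m}.
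\end{equation}
This formula is all that we use about spectral sequences.

For rational $b$ with $0<b<p/(p-1)$, let $(\Omega^{\updot}_{C(b)},D)$
denote Dwork's complex for $f$.  It consists of Banach spaces over a
$p$-adic field $\tilde{\Omega}_0$ and is defined in section~2.  The
following is \cite[Theorem 1.13]{AS3}.

\begin{theorem}\label{main}
Let $e$ be an integer with $1\leq e\leq\delta$, and let $b$ satisfy
\begin{equation}\label{range}
\frac{\delta}{(p-1)(\delta-e+1)}<b<\frac{p\delta}{(p-1)\delta+e-1}.
\end{equation}
$(1)$ If $m$ is such that $E_e^{r,m-r}=0$ for every $r$, then
$H^m(\Omega^{\updot}_{C(b)},D)=0$. \\
$(2)$ If $E_e^{r,s}=0$ whenever $r+s\neq n$, then
$\dim_{\tilde{\Omega}_0}H^n(\Omega^{\updot}_{C(b)},D)=M_f<\infty$.
\end{theorem}

{\it Remark}.  The condition $e\leq\delta$ says only that the first
denominator in \eqref{range} is positive.  It is understood in
\cite{AS3}; see (1.15) there and \cite[Theorem 1.4]{AS4}.

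In the situation of (2), Dwork's trace formula and the invertibility
of Frobenius show that $L({\bf A}^n,f;t)^{(-1)^{n+1}}$ is a polynomial
of degree $M_f$ \cite[Corollary~1.16]{AS3}.  Verifying the hypothesis
for particular polynomials is a separate problem, for which see
\cite[Theorem 1.18]{AS3} and \cite{AS4}.

The case $e=1$ of (2) is \cite[Theorem 3.8]{AS2}.  It follows the
classical method of lifting exactness from the residue field
\cite{MO,AS1}.  For $e>1$ the reduction of Dwork's complex to the
residue field sees too little of $f$.  The proof in \cite[sections 3
and~4]{AS3}, which is the only earlier one we know, therefore
introduces a second spectral sequence, defined by $p$-divisibility.
It matches a page of that sequence with $E_e$ through nested
inductions on the expansions of forms in powers of a uniformizer, and
then passes from that page to cohomology.

We lift an operator identity instead of individual forms.  The
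vanishing of $E_e$ in degree $m$ yields an identity $\phi g+h\phi=1$
on $V^m$ in which $g$ and $h$ raise degrees by at most $e-1$
(section~3).  This degree bound controls the norms of the lifts
$\hat{g}$ and $\hat{h}$, and \eqref{range} then makes
$D\hat{g}+\hat{h}D$ close to the identity (section~4).  The second
spectral sequence, the comparison theorem, and the expansions in a
uniformizer are not needed.

The tools are borrowed.  Lemma \ref{estimate}, which we prove in full,
restates in terms of norms the estimates in \cite[(3.2) and the remark
after Theorem 3.1]{AS3}.  The standard monomials of section~3 go back
to Macaulay \cite{MAC}.  That a contracting homotopy survives a small
change of differential is a basic principle of homological
perturbation theory; see Crainic \cite[section 3]{CR} for versions in
a single degree and for Banach spaces.  Our contribution is to see
that the hypothesis on $E_e$ supplies a homotopy whose lift is small
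enough for this principle to apply throughout \eqref{range}.

\section{Dwork's complex}

We first describe the complex of \cite[section 2]{AS3}.  Let $K$ be
the unramified extension of ${\bf Q}_p$ with residue field ${\bf
F}_q$, let ${\mathcal O}_K$ be its ring of integers, and let $\tau$ be
its Frobenius automorphism.  The field $\tilde{\Omega}_0$ is a finite
extension of $K(\zeta_p)$ whose choice plays no role here.  We
normalize by $\ord p=1$ and $|a|=p^{-\ord a}$.  Put
\[ \rho=p^{b/\delta}>1. \]
Then $\Omega^k_{C(b)}$ is the space of $k$-forms over
$\tilde{\Omega}_0$ whose coefficients are power series converging on
the closed polydisk of radius $\rho$.  Its elements are thus the sums
$\sum a_{\mu}\mu$, over the monomial $k$-forms $\mu$, with
$|a_{\mu}|\rho^{\deg\mu}\rightarrow 0$.  It is complete for the norm
\[ \Bigl\|\sum a_{\mu}\mu\Bigr\|=\max_{\mu}|a_{\mu}|\rho^{\deg\mu}. \]

Let $\gamma\in{\bf Q}_p(\zeta_p)$ be a zero of $\sum_{i\geq
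0}t^{p^i}/p^i$ with $\ord\gamma=1/(p-1)$, and put
\[ \gamma_l=\sum_{i=0}^{l}\gamma^{p^i}/p^i=-\sum_{i>l}\gamma^{p^i}/p^i. \]
Since $p^i/(p-1)-i$ is nondecreasing in $i$, the second expression
gives
\begin{equation}\label{gamma}
\ord(\gamma^{-1}\gamma_lp^l)\geq\frac{p^{l+1}-1}{p-1}-1
=(p^l-1)\frac{p}{p-1}.
\end{equation}
Let $\hat{f}\in{\mathcal O}_K[x]$ be obtained from $f$ by taking
Teichm\"uller representatives of the coefficients, and for $l\geq 0$
let $\Phi_l$ be exterior multiplication on the left by the closed form
\[ p^{-l}\,d\bigl(\hat{f}^{\tau^l}(x^{p^l})\bigr)=\sum_{i=1}^n
x_i^{p^l-1}\frac{\partial\hat{f}^{\tau^l}}{\partial x_i}(x^{p^l})\,dx_i. \]
In particular, $\Phi_0$ reduces to $\phi$ modulo $p$.  The
differential of Dwork's complex is
\begin{equation}\label{D}
D=\Phi_0+\gamma^{-1}d+\sum_{l=1}^{\infty}\gamma^{-1}\gamma_lp^l\,\Phi_l.
\end{equation}
We have divided the differential of \cite{AS3} by a nonzero constant
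($\pi^{\epsilon}\gamma$ in the notation used there), which leaves the
cohomology unchanged.

A linear map between spaces of polynomial forms, over any coefficient
ring, will be said to have {\it shift at most $c$\/} if it sends each
monomial $\mu$ to a combination of monomials of degree at most
$\deg\mu+c$.  If such a map $A$ has all its matrix entries in
${\mathcal O}_K$, then by the ultrametric inequality it extends
continuously to the spaces $\Omega^k_{C(b)}$, and its operator norm
satisfies
\begin{equation}\label{norm}
\|A\|\leq\rho^{c}.
\end{equation}

\begin{lemma}\label{estimate}
For $e$ and $b$ as in Theorem $\ref{main}$,
\[ \rho^{e-1}\|D-\Phi_0\|<1\qquad\text{and}\qquad\rho^{e-1}|p|<1. \]
\end{lemma}

{\it Proof}.  Write $\rho^{e-1}=p^{\sigma}$, where
$\sigma=b(e-1)/\delta$.  The two inequalities \eqref{range} say that
\begin{equation}\label{sigma}
\sigma<b-\frac{1}{p-1}\qquad\text{and}\qquad\sigma<p-(p-1)b.
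\end{equation}
The map $d$ has shift at most $-\delta$, and $\Phi_l$ has shift at
most $(p^l-1)\delta$.  By \eqref{gamma} and \eqref{norm}, for $l\geq
1$,
\[ \|\gamma^{-1}d\|\leq p^{-(b-\frac{1}{p-1})},\qquad
\|\gamma^{-1}\gamma_lp^l\Phi_l\|\leq p^{-(p^l-1)(\frac{p}{p-1}-b)}. \]
The last bound decreases to $0$ with $l$ and equals $p^{-(p-(p-1)b)}$
for $l=1$.  So \eqref{D} and \eqref{sigma} give
$\|D-\Phi_0\|<p^{-\sigma}$.  Adding $p-1$ times the first inequality
of \eqref{sigma} to the second gives $p\sigma<p-1$.  Hence $\sigma<1$,
which is the other assertion. \qed

\section{A homotopy in characteristic $p$}

For each $k$, arrange the monomials of $V^k$ in a sequence of
nondecreasing degree.  The {\it leading monomial\/} of a nonzero form
is the last one that occurs in it.  Put $B^k=\phi(V^{k-1})$, call a
monomial {\it standard\/} if it is not the leading monomial of a
nonzero element of $B^k$, and let $S^k$ be the span of the standard
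monomials.  Comparing leading monomials shows that $B^k\cap S^k=0$.  A
nonstandard monomial is congruent modulo $B^k$ to a combination of
earlier monomials, hence by induction to a combination of earlier
standard ones.  Therefore
\begin{equation}\label{split}
V^k=B^k\oplus S^k,
\end{equation}
and the projection $P$ onto $S^k$ along $B^k$ has shift at most $0$.

\begin{lemma}\label{homotopy}
Suppose that $E_e^{r,m-r}=0$ for every $r$.  There are ${\bf
F}_q$-linear maps $g:V^m\rightarrow V^{m-1}$ and $h:V^{m+1}\rightarrow
V^m$, of shift at most $e-1$, such that $h(S^{m+1})=0$ and
\begin{equation}\label{identities}
\phi g+h\phi=1\quad\text{on $V^m$},\qquad
\phi h+P=1\quad\text{on $V^{m+1}$}.
\end{equation}
\end{lemma}

{\it Proof}.  By \eqref{page}, the hypothesis gives, for every $r$,
\begin{equation}\label{step}
\omega\in F_rV^m,\ \ \phi\omega\in F_{r-e}V^{m+1}\quad\Longrightarrow\quad
\omega\in\phi(F_{r+e-1}V^{m-1})+F_{r-1}V^m.
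\end{equation}
If $\omega\in F_rV^m$ and $\phi\omega=0$, then the remainder in
$F_{r-1}V^m$ is again killed by $\phi$.  Repeating \eqref{step} until
we reach $F_{-1}V^m=0$, we get $\omega\in\phi(F_{r+e-1}V^{m-1})$.  For
each monomial $\mu\in V^m$ we may thus choose $g\mu\in
F_{\deg\mu+e-1}V^{m-1}$ with $\phi g\mu=\mu-P\mu$.  This defines $g$,
and $\phi g=1-P$ on $V^m$.

Next let $\omega\in S^m$ be nonzero, with leading monomial of degree
$r$.  Then $\phi\omega\notin F_{r-e}V^{m+1}$, since otherwise
\eqref{step} would produce an element of $B^m$ with the same leading
monomial as $\omega$.  So $\phi:S^m\rightarrow B^{m+1}$ is injective
and lowers the degree of the leading monomial by at most $e-1$.  It is
surjective by \eqref{split}, because $\phi(B^m)=0$.  Hence
\[ h=(\phi|_{S^m})^{-1}\circ(1-P) \]
is defined on $V^{m+1}$, has shift at most $e-1$, kills $S^{m+1}$, and
satisfies $\phi h=1-P$.  Finally, on $V^m$ we have $h\phi=h\phi
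P=P=1-\phi g$. \qed

\section{Proof of Theorem \ref{main}}

Suppose that $E_e^{r,m-r}=0$ for every $r$, and take $g$ and $h$ from
Lemma \ref{homotopy}.  Write $g$, $h$, and $P$ as matrices in the
monomial bases, and replace each entry by its Teichm\"uller
representative.  Zero entries stay zero, so the resulting maps
$\hat{g}$, $\hat{h}$, and $\hat{P}$ obey the same bounds on their
shifts.  By \eqref{norm} they extend to Dwork's spaces, with
$\|\hat{g}\|,\|\hat{h}\|\leq\rho^{e-1}$.  Put
\[ U=D\hat{g}+\hat{h}D\quad\text{on $\Omega^m_{C(b)}$},\qquad
W=D\hat{h}+\hat{P}\quad\text{on $\Omega^{m+1}_{C(b)}$}. \]
The maps $\Phi_0\hat{g}+\hat{h}\Phi_0-1$ and $\Phi_0\hat{h}+\hat{P}-1$
have shift at most $e-1$, and by \eqref{identities} their entries lie
in $p{\mathcal O}_K$.  Their norms are therefore at most
$\rho^{e-1}|p|$.  Replacing $\Phi_0$ by $D$ changes each of them by a
map of norm at most $\rho^{e-1}\|D-\Phi_0\|$.  Lemma \ref{estimate}
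now gives
\begin{equation}\label{close}
\|1-U\|<1\qquad\text{and}\qquad\|1-W\|<1.
\end{equation}

Consider the closed subspace
\[ Y=\{\omega\in\Omega^m_{C(b)}\mid\hat{h}D\omega=0\}. \]
On $Y$ we have $U=D\hat{g}$, so $U(Y)\subseteq
D(\Omega^{m-1}_{C(b)})\subseteq Y$.  By \eqref{close}, the series
$\sum_{j\geq 0}(1-U)^j$ inverts $U$ on the Banach space $Y$.  Thus
$U(Y)=Y$, and so
\begin{equation}\label{exact}
Y=D(\Omega^{m-1}_{C(b)}).
\end{equation}
Since $Y$ contains every $m$-cocycle, this proves (1).

For (2), apply the above with $m=n-1$.  By \eqref{identities} the
group $H^{n-1}(V^{\updot},\phi)$, which is the first Koszul homology
group of the $\partial f/\partial x_i$, vanishes.  Elements of the
maximal ideal of a Noetherian local ring whose first Koszul homology
vanishes form a regular sequence \cite[Theorem 16.5]{MA}.  Hence the
critical points of $f$ are isolated and $M_f$ is finite.  By
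\eqref{split} there are exactly $M_f$ standard monomials in $V^n$.
Let $\hat{S}$ be their $\tilde{\Omega}_0$-span in $\Omega^n_{C(b)}$.
By construction $\hat{h}(\hat{S})=0$, and $\hat{P}$ takes its values
in the closed subspace $\hat{S}$.

By \eqref{close} the map $W=D\hat{h}+\hat{P}$ is invertible, so
$D(\Omega^{n-1}_{C(b)})$ and $\hat{S}$ together span
$\Omega^n_{C(b)}$.  If $D\omega\in\hat{S}$, then $\hat{h}D\omega=0$,
so $\omega$ is a coboundary by \eqref{exact} and $D\omega=0$.
Therefore
\[ \Omega^n_{C(b)}=D(\Omega^{n-1}_{C(b)})\oplus\hat{S}, \]
and the $M_f$ standard monomials give a basis of
$H^n(\Omega^{\updot}_{C(b)},D)$. \qed

\end{document}
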